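\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Exact law of scale-free localization induced by local non-Hermiticity in ergodic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-Hermitian impurity can turn the extended states of a Hermitian chain into scale-free localized (SFL) states. This is known for periodic models, and numerical evidence suggests that Bloch bands are not needed. Here we solve the problem in the limit of large size $L$ for every ergodic chain of finite range, with any number of orbitals and a local impurity of any form and strength. Within a distance of order $1/L$ of a typical energy, the complex eigenenergies are the zeros of a finite determinant built from the velocities of the host and the scattering matrix of the impurity. We obtain their distribution and the envelopes of their eigenstates. For generic impurity strength, a finite fraction of SFL states can be induced if and only if the host has absolutely continuous spectrum. For a nonreciprocal bond we find the mobility edges and localization lengths in closed form. Throughout the extended phase of the Aubry-Andr\'e model, one imaginary potential makes exactly half of the states SFL, and one tuned bond makes all but a vanishing fraction SFL.
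\end{abstract}
\maketitle

\section{Introduction}

Non-Hermitian lattices can respond globally to a local change. In the skin effect, a boundary confines an extensive number of eigenstates to a layer of fixed width \cite{Yao}. In scale-free localization the width grows in proportion to the system size $L$ \cite{LLG,YM}. Guo, Wang, Hu and Chen showed that a single non-Hermitian impurity in a Hermitian ring produces such scale-free localized (SFL) states \cite{Guo}. They solved a Su-Schrieffer-Heeger (SSH) ring with one nonreciprocal bond and a uniform ring with one imaginary potential. Supported by numerics for the Aubry-Andr\'e (AA) model at weak potential, they proposed that the effect is general and needs no Bloch bands.

For periodic chains, Li, Wang, Song and Wang argued that SFL states are generic and gave a criterion for $\mathcal{PT}$-symmetry breaking with open ends \cite{Li}. Periodic chains can also be treated by transfer matrices and Widom-type expansions \cite{Fu,KS,Yuan}. A recent model-independent theory is perturbative and does not apply to Hermitian rings, whose levels are degenerate \cite{WY}. Disorder has been studied in particular models \cite{Mol,Yil}. Two questions remain: (1) Which Hermitian hosts support scale-free localization? (2) What fixes the number of SFL states and their localization lengths when there is no band structure?

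In this work we answer both questions for ergodic hosts of finite range, a class that includes periodic, quasiperiodic and random chains and ladders. Theorem~\ref{t1} gives the complex eigenenergies and their eigenstates near a typical energy, and Theorem~\ref{t2} counts them. Neither is perturbative. Both allow several channels with different velocities, as well as localized states at the same energy.

Several ingredients have precedents. The link between absolutely continuous (a.c.) spectrum and solutions that are bounded on average belongs to Kotani theory \cite{KoS}. Avila, Last and Simon analyzed the scale $1/L$ for Hermitian nearest-neighbor chains \cite{ALS}, and Klopp studied the resonances of long periodic and random samples \cite{Klopp}. Our approximation by correctors is borrowed from homogenization \cite{KV}. Determinants like ours, and the averaging used to count their zeros, are familiar from quantum graphs \cite{KSm,BG}. Our contribution is to derive such a determinant, together with the eigenstates, for a multichannel lattice without translation symmetry.

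Section II states the general results, and Sec.~III applies them to the models of Ref.~\cite{Guo}. Section IV discusses their scope. The proofs are in the appendices.

\section{Scale-free localization in a general Hermitian host}

\subsection{Models and solutions}

The host $H=H(\omega)$ is a uniformly bounded Hermitian matrix on $\mathbb Z$ with
\begin{equation}
H_{nm}=0\quad(|n-m|>R),\qquad H(T\omega)_{nm}=H(\omega)_{n+1,m+1}.
\end{equation}
Here $T$ is an invertible, measure-preserving, ergodic map of a probability space $\Omega$, with expectation $\mathbb E$. Several orbitals per cell are included by numbering them consecutively and adding the position in the cell to $\omega$. For a periodic host $\Omega$ is finite, so statements in probability hold for every $\omega$.

Let $H_L^{\rm o}$ be the restriction of $H$ to $[1,L]$. We study
\begin{equation}
H_L=H_L^{\rm o}+V,
\end{equation}
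where $V$ is any fixed complex matrix on the first $r$ and last $r$ sites, with $r\ge R$. We call these $2r$ sites the junction. The matrix $V$ contains the impurity and the bonds, if any, that close the ring. The eigenenergies of $H_L$ are $E_1,\dots,E_L$.

Write $G(z)=(H-z)^{-1}$ and $\Gamma=[G(E+i0)-G(E-i0)]/2\pi i$. Then $\rho(E)=\mathbb E\,\Gamma_{00}$ is the density of a.c.\ states, and $\int\rho\,dE=1$ exactly when the spectrum is almost surely purely a.c. For arrays $X,Y$ with rows labeled by sites, define the overlap, the spatial mean and the current by
\begin{equation}
\langle X,Y\rangle=\sum_nX_n^\dagger Y_n,\qquad
M(X,Y)=\lim_{N\to\infty}\frac1N\sum_{n=1}^NX_n^\dagger Y_n,\qquad
J_k(X,Y)=\langle X,i[H,P_k]Y\rangle ,
\end{equation}
where $P_k$ projects on $n>k$. For two solutions at the same real energy, $J_k=J$ is independent of $k$. The following lemma replaces Bloch's theorem.

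\begin{lemma}\label{l1}
For almost every $E$ there are an integer $q\ge0$ and nonzero velocities $v_1,\dots,v_q$, depending only on $E$, with the following properties. Put $v=\mathrm{diag}(v_a)$ and $\tau=|v|^{-1}$. Almost surely there are solutions $U=(u^1,\dots,u^q)$ of $HU=EU$ with
\begin{equation}\label{chan}
M(U,U)=1,\qquad J(U,U)=v,\qquad \Gamma=U\tau U^\dagger/2\pi .
\end{equation}
For finitely supported $f$ and $\pm\Im w>0$, the vector $\psi=G(E+w/L)f$ satisfies
\begin{equation}\label{env}
\frac1L\sum_n|\psi_n-U_nc(n/L)|^2\to0
\end{equation}
locally uniformly in $w$, where
\begin{equation}\label{green}
c_a(x)=\pm i\tau_a\langle u^a,f\rangle\,e^{iwx/v_a}\,\mathbf 1(\pm v_ax>0).
\end{equation}
\end{lemma}

We call the $u^a$ channels, and we say that $\psi$ has envelope $c$ whenever Eq.~(\ref{env}) holds. Equation (\ref{chan}) gives $\rho=\tr\tau/2\pi$.

To describe the impurity, regard the restrictions of $H$ to $[1,\infty)$ and $(-\infty,L]$ as two separate leads. Let $G_\infty$ be the resolvent of their direct sum, and $g$ its junction block at $E+i0$. A wave $\psi$ in a lead has amplitude $|v_a|^{1/2}J(u^a,\psi)/v_a$ in channel $a$. Each channel is outgoing in one lead and incoming in the other. For a source $f$ on the junction, let $iAf$ be the outgoing amplitudes of $G_\infty(E+i0)f$, and $-iBf$ the incoming amplitudes of $G_\infty(E-i0)f$. Appendix B shows that $A=S_0B$ for a unique unitary $S_0$, and that
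\begin{equation}\label{S}
S=S_0-iAV\Psi,\qquad \Psi=(1+gV)^{-1}B^\dagger,
\end{equation}
is the $q\times q$ scattering matrix of the leads joined by $V$. It depends on $E$, $\omega$ and $L$, and includes the phases gained along the chain. Define
\begin{equation}\label{D}
D_S(w)=\det(1-e^{iw\tau}S),
\end{equation}
with $D_S=1$ if $q=0$. Let $I$ be the interval $|E|\le\sup\|H\|+\|V\|+1$.

\begin{theorem}\label{t1}
For every $\eta>0$ there are sets $\mathcal G_L\subset I\times\Omega$, with complements of measure less than $\eta$, on which $v^{\pm1}$ and $S^{\pm1}$ are bounded uniformly in $L$. Every sequence $(E,\omega)\in\mathcal G_L$ with $L\to\infty$ has a subsequence along which $q$ is constant, $v$ and $S$ converge, and the following hold.

(i) The points $w_j=L(E_j-E)$ converge locally, with multiplicities, to the zeros of $D_S$ together with a possibly empty discrete set of real points.

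(ii) If $w_j\to w\notin\mathbb R$, then along a further subsequence the suitably normalized eigenstate has a nonzero envelope $c_a(x)=c_a(0)e^{iwx/v_a}$ on $0\le x\le1$.
\end{theorem}

By part (ii) and $M(U,U)=1$, the coarse-grained density at $x=n/L$ is proportional to
\begin{equation}\label{profile}
\sum_{a=1}^q|c_a(0)|^2e^{-2x\Im w/v_a}.
\end{equation}
This function is strictly convex, so its maximum lies at the impurity. The state has one localization length for each channel,
\begin{equation}
\xi_a=L\,|v_a|/|\Im w| .
\end{equation}
We therefore use the term SFL for states with $|\Im E_j|$ of order $1/L$.

\subsection{Distribution of the complex eigenenergies}

Let $\mathbb T$ be the closure of the group $\{e^{ix\tau}:x\in\mathbb R\}$, with normalized Haar measure $d\theta$. Set
\begin{equation}\label{nu}
\Phi(y)=\int_{\mathbb T}\ln|\det(1-\theta e^{-y\tau}S)|\,d\theta,\qquad \nu_E=\frac1{2\pi}\Phi''.
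\end{equation}
The function $\Phi$ is convex, so $\nu_E$ is a positive measure. Like $S$, it also depends on $\omega$ and $L$. As $y\to+\infty$ we have $\Phi\to0$, and as $y\to-\infty$ we have $\Phi+y\tr\tau\to\ln|\det S|$. Hence
\begin{equation}\label{sum}
\int\nu_E(dy)=\rho(E),\qquad \int y\,\nu_E(dy)=\frac{\ln|\det S|}{2\pi}.
\end{equation}
The second identity has the form of the Moldauer-Simonius relation \cite{MS}.

\begin{theorem}\label{t2}
Let $F$ be bounded and continuous. Then
\begin{equation}\label{law}
\frac1L\sum_jF(\Re E_j,L\Im E_j)-\int dE\int F(E,y)\,\nu_E(dy)\longrightarrow0
\end{equation}
in probability in each of the following cases.

(a) The host has purely a.c.\ spectrum, and $V$ is arbitrary.

(b) The host is arbitrary, $F(E,0)=0$, and $V=V_0+\gamma V_1$, where $V_0$ is Hermitian, $V_1$ is arbitrary, and $\gamma$ is drawn uniformly from any bounded interval.

(c) The host has only positive nearest-neighbor hoppings and on-site terms, $F(E,0)=0$, and $V$ is the bond (\ref{bond}) below with fixed $0<\gamma<\delta$.

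In each case, for fixed $\epsilon>0$, Theorem~\ref{t1}(ii) covers the eigenstates with $L|\Im E_j|\ge\epsilon$, except for an expected number that is an arbitrarily small fraction of $L$.
\end{theorem}

\subsection{Criterion for scale-free localization}

Let $p_L(\epsilon)$ be the fraction of eigenenergies with $L|\Im E_j|\ge\epsilon$. We say that the SFL fraction is $p$ if $p_L(\epsilon)\to p$ in probability as $L\to\infty$ and then $\epsilon\to0$. Larger imaginary parts do not contribute. Indeed, Schur triangularization gives
\begin{equation}\label{schur}
\sum_j|\Im E_j|\le\tr|\Im V|,\qquad \Im V=(V-V^\dagger)/2i,
\end{equation}
so that $p_L(K)\le\tr|\Im V|/K$.

\begin{corollary}\label{c1}
If the host has no a.c.\ spectrum, then $p=0$ in cases (b) and (c). If $\Im V$ is positive or negative definite on the junction, then $p=\int\rho\,dE$ in cases (a) and (b).
\end{corollary}

Thus, for generic strength in the sense of case (b), some local impurity induces a finite SFL fraction if and only if the host has a.c.\ spectrum.

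Theorem~\ref{t1} also yields the criterion of Ref.~\cite{Li}, without the assumption of periodicity. Suppose that $V$ does not connect the two ends and that $q=2$. Then $S$ is off-diagonal and $D_S=1-S_{12}S_{21}e^{iw\tr\tau}$, so all zeros lie on one horizontal line. If the spectrum of $H_L$ is symmetric under complex conjugation, this line must be the real axis. At typical energies, conjugate pairs of SFL states in an open chain therefore require more than one pair of channels.

\section{SFL states in specific models}

Let the host have on-site terms and nearest-neighbor hoppings $t_n=H_{n,n+1}>0$, with $t_0=t_L=t$. Where $\rho>0$ there are two channels, $u$ and $u^*$, and $\tau=\pi\rho$. If $s_1,s_2$ are the eigenvalues of $S$, then $\nu_E$ has mass $\rho/2$ at each of the points $y=\ln|s_i|/\pi\rho$. With $\kappa=|\ln|s_i||$, the corresponding states have
\begin{equation}
|\Im E_j|\simeq\frac{\kappa}{\pi\rho L},\qquad \xi=\frac L\kappa .
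\end{equation}

Put $m=u_1/u_0$ and $m'=u_{L+1}/u_L$. In this section we take lengths for which $m'-m\to0$ in measure, so that closing the ring adds no defect of its own. This holds for a periodic host when $L$ is a multiple of the period. It also holds for a quasiperiodic host of frequency $\alpha$ when $L\alpha\to0$ modulo 1, because translation is continuous in measure.

\subsection{$\mathcal{PT}$-symmetry breaking by local nonreciprocal hopping}

For $\delta,\gamma>0$, take
\begin{equation}\label{bond}
V=(\delta+\gamma)|L\rangle\langle1|+(\delta-\gamma)|1\rangle\langle L|,\qquad
\sigma=\frac{|t^2-\delta^2+\gamma^2|}{2\gamma t}.
\end{equation}
The host enters only through the phase advance $\phi(E)=|\arg m|\in(0,\pi)$ across this bond. Appendix D shows that SFL states occur exactly where $\sin\phi>\sigma$, and that there
\begin{equation}\label{kappa}
\tanh\kappa=\frac\gamma\delta\sqrt{1-\frac{\sigma^2}{\sin^2\phi(E)}} .
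\end{equation}
The mobility edges bound the set $\sin\phi>\sigma$, and in each case of Theorem~\ref{t2},
\begin{equation}\label{frac}
p=\int_{\sin\phi(E)>\sigma}\rho(E)\,dE .
\end{equation}

The condition $\sigma<1$ is equivalent to $|\delta-t|<\gamma<\delta+t$. The thresholds found in Ref.~\cite{Guo} are therefore outer bounds for all these hosts. At $\gamma_a=\sqrt{\delta^2-t^2}$, with $\delta>t$, we have $\sigma=0$ and $\xi=L/\ln[(\delta+\gamma_a)/t]$, independently of the host.

For the SSH ring, which is unitarily equivalent to the double chain of Ref.~\cite{Guo}, the impurity replaces a bond $t=t_1$. Equation (\ref{frac}) becomes
\begin{equation}\label{ssh}
p=\frac2\pi\arccos\frac{|t_1^2-\delta^2+\gamma^2|}{2\gamma\min(t_1,t_2)},
\end{equation}
with $p=0$ when the argument exceeds 1. For $t_2<t_1$, where Ref.~\cite{Guo} found the phase boundaries numerically, $p>0$ holds exactly when
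\begin{equation}\label{window}
\delta^2>t_1^2-t_2^2,\qquad
\Big|\sqrt{\delta^2-t_1^2+t_2^2}-t_2\Big|<\gamma<\sqrt{\delta^2-t_1^2+t_2^2}+t_2 .
\end{equation}

\subsection{Local on-site imaginary potential}

Next take $V=t(|L\rangle\langle1|+|1\rangle\langle L|)+i\gamma|1\rangle\langle1|$ with $\gamma>0$. The two values of $\kappa$ are
\begin{equation}\label{onsite}
\kappa=0,\qquad \kappa=\ln\left|\frac{1+\pi\gamma\Gamma_{11}(E)}{1-\pi\gamma\Gamma_{11}(E)}\right| ,
\end{equation}
where $\Gamma_{11}>0$ is the local density of states of the host at the impurity. Hence $p=\frac12\int\rho\,dE$ in cases (a) and (b). In the uniform ring the factor $1/2$ comes from parity \cite{Guo}. Equation (\ref{onsite}) shows that it persists without parity.

\subsection{The non-Hermitian AA model}

Let the hopping be $t$ and the potential $2\lambda\cos2\pi(\alpha n+\omega)$, with any irrational $\alpha$. For almost every $\omega$, the spectrum is purely a.c.\ when $0\le\lambda<t$ \cite{AD}, and it has no a.c.\ part when $\lambda\ge t$ \cite{noac}.

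\begin{corollary}\label{c2}
Let $L\alpha\to0$ modulo 1.

(i) For $\lambda<t$, an imaginary potential of any strength gives $p=1/2$.

(ii) The bond (\ref{bond}) at $\gamma=\gamma_a$ gives $p=1$ for $\lambda<t$ and $p=0$ for $\lambda\ge t$.

(iii) For $\lambda<t$ and Diophantine $\alpha$, such as $(\sqrt5-1)/2$, the bond (\ref{bond}) gives $\mathbb E\,p>0$ if and only if $|\delta-t|<\gamma<\delta+t$.
\end{corollary}

Parts (i) and (ii) follow from the formulas above and cases (a) and (c) of Theorem~\ref{t2}. Part (iii) is proved in Appendix D. It shows that the phase-averaged thresholds do not move anywhere in the extended phase.

\section{Conclusions and discussions}

Near a typical energy, a long ergodic chain with a local non-Hermitian term reduces to $q$ ballistic channels closed by one scattering matrix. This reduction fixes the number, the eigenenergies and the profiles of the SFL states. It establishes the generality proposed in Ref.~\cite{Guo} and identifies a.c.\ spectrum as the property of the host that is needed.

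The results have three limitations. They give no rate of convergence and do not resolve $o(L)$ exceptional states, such as bound states. For aperiodic hosts they hold in probability over $\omega$, and case (b) does not exclude exceptional values of $\gamma$. Finally, they do not describe the profiles of states with $L\Im E_j\to0$. In particular, $p=0$ at the critical AA point does not mean that the spectrum is real.

\appendix

\section{Channels of the host}

We prove Lemma~\ref{l1}. Fix $E$ such that $\mathbb E\,\Gamma_{00}<\infty$ and such that, almost surely, $E$ is not an eigenvalue and all entries of $G$ have finite nontangential limits at $E$. By the theorems of Fatou and Fubini, almost every $E$ qualifies.

\subsection{Construction of the channels}

The equation $Hu=Eu$ has at most $4R$ independent solutions. Otherwise, choose an interval on which $4R+1$ solutions are independent. A nontrivial combination vanishes on the $2R$ adjacent sites on each side, and its truncation to the interval is an eigenvector.

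Call a random positive semidefinite matrix $\Lambda$ on $\mathbb Z$ admissible if it transforms under $T$ like $H$, satisfies $(H-E)\Lambda=0$, and has $\mathbb E\Lambda_{00}<\infty$. Its rank is constant by ergodicity and is at most $4R$. Choose an admissible $\Lambda$ of maximal rank $q$. Sums of admissible matrices are admissible, so the range of $\Lambda$ contains that of every admissible matrix, including $\Gamma$.

Factor $\Lambda=UU^\dagger$ measurably, with $q$ independent columns. Then $U_{n+1}(\omega)=U_n(T\omega)C(\omega)$ for a unitary $C(\omega)$. Let $\mathcal H$ be the Hilbert space of arrays $X$ obeying this same rule, with $\|X\|^2=\mathbb E|X_0|^2$. Apply Birkhoff's theorem to the map $(\omega,Q)\mapsto(T\omega,C(\omega)Q)$ on $\Omega\times\mathrm U(q)$ and the function $Q^\dagger X_0^\dagger Y_0Q$. It shows that $M(X,Y)$ exists for $X,Y\in\mathcal H$ and equals the corresponding mean over negative sites. Under $T$ this matrix is conjugated by $C$. Its eigenvalues are therefore constant, and its trace is the inner product of $\mathcal H$.

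If $\Pi$ projects on the kernel of $M(U,U)$, then $U\Pi$ has norm zero, so $\Pi=0$. We can thus normalize $U$ so that $M(U,U)=1$. Let
\[
\hat v=\sum_ki[H,P_k],\qquad \hat v_{nm}=i(m-n)H_{nm}.
\]
Averaging over $k$ gives $J(U,U)=M(U,\hat vU)$. A unitary change of basis turns this Hermitian matrix into a constant diagonal matrix $v$.

The host acts on $\mathcal H$ as a bounded self-adjoint operator. If $X\in\mathcal H$ and $(H-E)X=0$, then $XX^\dagger$ is admissible, so $X=Ub(\omega)$ for some matrix $b$. The array $Y=\hat vU-Uv$ then satisfies $M(X,Y)=b^\dagger(v-v)=0$. Thus $Y$ is orthogonal to the kernel of $H-E$, that is,
\begin{equation}\label{corr}
Y\in\overline{(H-E)\mathcal H}.
\end{equation}

\subsection{Envelope of the Green function}

Let $\psi=G(E+w/L)f$. The resolvent identity gives
\begin{equation}\label{ward}
\frac{\|\psi\|^2}L=\frac{\Im\langle f,\psi\rangle}{\Im w}\to\frac{\pi\langle f,\Gamma f\rangle}{|\Im w|}.
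\end{equation}
By Cauchy-Schwarz and $M(U,U)=1$, along a subsequence there is $c\in L^2(\mathbb R,\mathbb C^q)$ such that
\begin{equation}\label{weak}
\frac1L\sum_n\varphi(n/L)U_n^\dagger\psi_n\to\int\varphi\,c\,dx
\end{equation}
for all piecewise continuous $\varphi$ of compact support.

The currents $j_k=J_k(U,\psi)$ obey the exact relation
\[
j_k-j_{k-1}=iU_k^\dagger(w\psi_k/L+f_k).
\]
Hence $j_{\lfloor xL\rfloor}$ converges, boundedly on compact sets, to a function $j(x)$ with
\begin{equation}\label{ode}
j'=iwc\quad(x\ne0),\qquad j(0+)-j(0-)=i\langle U,f\rangle .
\end{equation}
Moreover, for fixed $k$ to the right of the support of $f$,
\begin{equation}\label{micro}
j(0+)=J_k\big(U,G(E\pm i0)f\big),
\end{equation}
and likewise on the left.

We next show that $j=vc$. Let $\varphi$ be real, smooth and compactly supported away from 0, acting as multiplication by $\varphi(n/L)$. Since $H$ has finite range,
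\[
\frac1L\sum_k\varphi(k/L)j_k=\frac1L\langle\varphi\hat vU,\psi\rangle+o(1)
=v\int\varphi c\,dx+\frac1L\langle\varphi Y,\psi\rangle+o(1).
\]
By Eq.~(\ref{corr}), $Y=(H-E)X+Y'$ with $X\in\mathcal H$ and $\|Y'\|<\epsilon$. The contribution of $Y'$ is $O(\epsilon)$ by Cauchy-Schwarz and Eq.~(\ref{ward}). The other contribution is
\[
L^{-1}\big\langle X,[H,\varphi]\psi+w\varphi\psi/L\big\rangle=O(1/L),
\]
because the second argument has norm $O(L^{-1/2})$ and $X$ has norm $O(L^{1/2})$ on its support. Letting $\epsilon\to0$ along a sequence proves $j=vc$.

If $v_a=0$, the $a$th component of $j$ vanishes. Equation (\ref{ode}) then gives $\langle u^a,f\rangle=0$ for every $f$, which is impossible. So $v$ is invertible, and Eq.~(\ref{green}) is the only square-integrable solution of Eq.~(\ref{ode}). In particular no subsequence is needed.

Now write $\Gamma f=Ub$ and subtract the two versions of Eq.~(\ref{micro}). This gives $2\pi i\,vb=iv\tau\langle U,f\rangle$, which is the last identity of Eq.~(\ref{chan}). It follows that
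\[
\int|c|^2dx=\sum_a\frac{\tau_a|\langle u^a,f\rangle|^2}{2|\Im w|}=\frac{\pi\langle f,\Gamma f\rangle}{|\Im w|}.
\]
This equals the limit in Eq.~(\ref{ward}). Expanding the square in Eq.~(\ref{env}) and using Eq.~(\ref{weak}) now proves Eq.~(\ref{env}); the tails are controlled by the exponential decay of $c$.

The error vector divided by $\sqrt L$ is analytic and locally bounded in $w$, so the convergence is locally uniform. Finally, $\Gamma$ has rank $q$, so we may take $\Lambda=\Gamma$. All objects are then jointly measurable in $(E,\omega)$.

\section{Solutions of the finite chain}

We prove Theorem~\ref{t1}. Throughout, $z=E+w/L$.

\subsection{Leads and the scattering matrix}

Let $\psi=G_\infty(z)f$ on the lead $[1,\infty)$, extended by zero. Then $\psi=G(z)f'$, where $f'$ is supported on $[1-R,r]$ and converges as $L\to\infty$ for almost every $(E,\omega)$. By Lemma~\ref{l1}, $\psi$ has an envelope, which is purely outgoing for $\Im w>0$ and purely incoming for $\Im w<0$. By Eq.~(\ref{micro}), the numbers $|v_a|^{1/2}c_a(0+)$ are the amplitudes defined in Sec.~II. The other lead is treated in the same way, with $T^L\omega$ in place of $\omega$.

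Both $A$ and $B$ have rank $q$. To see this, take a source $h$ in $n\le0$. The restriction of $G(z)h$ to $n\ge1$ is a lead wave with a convergent source in $[1,R]$. Its amplitudes are fixed nonzero multiples of the $\langle u^a,h\rangle$. These can be prescribed freely, since the channels are independent on $n\le0$. The same argument applies to the other lead.

Let $\chi,\psi$ have spectral parameters $w_1,w_2$, junction sources $h,f$, and envelopes $d,c$. Near the end $n=1$, take a smooth cutoff $\varphi$ that equals 1 near $x=0$ and vanishes for $x\ge1/2$. The contribution of this end to $\langle h,\psi\rangle-\langle\chi,f\rangle$ is exactly
\[
\langle\chi,[H,\varphi]\psi\rangle+L^{-1}(w_2-w_1^*)\langle\chi,\varphi\psi\rangle .
\]
We have $[H,\varphi]=-i\varphi'\hat v/L+O(L^{-2})$, $M(U,\hat vU)=v$ and $(d^\dagger vc)'=i(w_2-w_1^*)d^\dagger c$. The expression therefore tends to $-i\int(\varphi d^\dagger vc)'dx=i\,d(0)^\dagger vc(0)$. The other end contributes with the opposite sign. In terms of amplitudes, the limit reads
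\begin{equation}\label{flux}
\langle h,\psi\rangle-\langle\chi,f\rangle=i\big(\chi_{\rm out}^\dagger\psi_{\rm out}-\chi_{\rm in}^\dagger\psi_{\rm in}\big).
\end{equation}

Applied to two waves in one lead at fixed $(E,\omega)$, this gives
\begin{equation}\label{AB}
g-g^\dagger=iA^\dagger A=iB^\dagger B.
\end{equation}
Hence $A=S_0B$ for a unique unitary $S_0$. Comparing ranks within one lead shows that half of the velocities are positive. For $b=Bh$, the wave
\[
-i[G_\infty(E+i0)-G_\infty(E-i0)]h-G_\infty(E+i0)V\Psi b
\]
equals $\Psi b$ on the junction, so it solves the equation of the joined leads. Its incoming amplitudes are $b$ and its outgoing amplitudes are $Sb$. Thus $S$ is the scattering matrix. Equations (\ref{S}) and (\ref{AB}) also give
\begin{equation}\label{Sid}
S^\dagger S-1=2\Psi^\dagger(\Im V)\Psi,\qquad
\frac{\det S}{\det S_0}=\frac{\det(1+g^\dagger V)}{\det(1+gV)} .
\end{equation}

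\subsection{Typical energies}

Let $\tilde g(z)$ be the junction block of the resolvent of any Hermitian operator. Its entries are linear combinations of Herglotz functions. Kolmogorov's inequality \cite{Gar} gives
\begin{equation}\label{kol}
\int\|\tilde g(E+iy)\|^{1/2}\frac{dE}{1+E^2}\le C\qquad(y\ge0),
\end{equation}
with $C$ depending only on $r$. Consequently $\det(1+\tilde gV)$ belongs to a Hardy class in each half-plane. Its modulus is at least $1/2$ at $z=\pm iY$ for a large $Y$ depending only on $r$ and $\|V\|$. The Poisson-Jensen inequality then bounds $\int_I\ln^-|\det(1+\tilde g(E\pm i0)V)|\,dE$ uniformly. Also, if $\Sigma$ is the spectrum of the operator in the variable $w$, the resolvent identity gives
\begin{equation}\label{har}
\|\tilde g(z)\|\le\Big[1+|w-i|\Big(1+\frac{|w-i|}{\mathrm{dist}(w,\Sigma)}\Big)\Big]\,\|\tilde g(E+i/L)\| .
\end{equation}

By Egorov's theorem, choose a set $\mathcal G\subset I\times\Omega$ of nearly full measure on which the means, boundary values and envelopes above converge uniformly. Shrink it so that $v^{\pm1}$ and the single-lead blocks of $g$ and $(BB^\dagger)^{-1}$ are bounded on it. Let $g_L(z)$ be the junction block of $(H_L^{\rm o}-z)^{-1}$, and let $\lambda_j$ be the eigenvalues of $H_L^{\rm o}$. Define $\mathcal G_L$ by requiring that $(E,\omega)$ and $(E,T^L\omega)$ lie in $\mathcal G$, and that
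\[
\|g_L(E+i/L)\|,\qquad |\det(1+gV)|^{-1},\qquad|\det(1+g^\dagger V)|^{-1},\qquad\sum_j\frac1{1+L^2(\lambda_j-E)^2}
\]
are all at most a large constant. The last quantity has integral $\pi$ over $E$. Together with the bounds above and the invariance of the measure, Markov's inequality makes the complement of $\mathcal G_L$ smaller than $\eta$ for all $L$. By Eqs.~(\ref{S}) and (\ref{Sid}), $S^{\pm1}$ are bounded on $\mathcal G_L$.

Given a sequence in $\mathcal G_L$, pass to a subsequence on which $q$ is constant, $v,g,A,B$ converge, and the points $L(\lambda_j-E)$ converge locally to a discrete real multiset $Z_0$. Equation (\ref{flux}) remains valid along it by uniformity.

\subsection{Eigenenergies and eigenstates}

For nonreal $w$, let $\psi=(H_L^{\rm o}-z)^{-1}f$, extended by zero. Then $(H-z)\psi$ is supported near the two ends, and it is bounded by Eq.~(\ref{har}). Apply Lemma~\ref{l1} at both ends. Along subsequences, $\psi$ has an envelope $c_a(0)e^{iwx/v_a}$ on $[0,1]$, so $\psi_{\rm in}=e^{iw\tau}\psi_{\rm out}$.

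Now use Eq.~(\ref{flux}) with $\chi=G_\infty(E\mp i/L)h$. The limiting junction values $\psi_J$ satisfy
\begin{equation}\label{junc}
\psi_J=gf+B^\dagger\psi_{\rm in}=g^\dagger f+A^\dagger\psi_{\rm out}.
\end{equation}
Since $A^\dagger$ is injective, Eq.~(\ref{AB}) gives $\psi_{\rm out}=S_0\psi_{\rm in}+iAf$. These relations determine the limit uniquely:
\[
g_L(z)\to g+iB^\dagger(e^{-iw\tau}-S_0)^{-1}A .
\]
Sylvester's determinant identity then yields
\begin{equation}\label{ratio}
\frac{\det(H_L-z)}{\det(H_L^{\rm o}-z)}=\det(1+g_LV)\to\det(1+gV)\,\frac{D_S(w)}{D_{S_0}(w)} .
\end{equation}
By Eq.~(\ref{har}) and Vitali's theorem, the convergence is locally uniform on $\mathbb C\setminus Z_0$. Write $Z(D)$ for the multiset of zeros of $D$. The argument principle shows that the $w_j$ converge to
\begin{equation}\label{zeros}
Z(D_S)+\big[Z_0-Z(D_{S_0})\big].
\end{equation}

The bracket is supported on $\mathbb R$ and does not depend on $V$. To see that its multiplicities are nonnegative, repeat the argument on the same subsequence with $V=-i\mathbf 1$. This is allowed because $\Im g\ge0$ makes $1-ig$ invertible. By Eq.~(\ref{Sid}) the resulting $S$ is a strict contraction, so $D_S$ has no real zeros. The bracket is then the part of Eq.~(\ref{zeros}) on the real axis, which counts limits of eigenvalues. This proves (i).

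An eigenstate with nonreal energy has the above form with $f=-V\psi_J$ and $\psi_J\ne0$. Normalize it by $|\psi_J|=1$. The envelope estimates are locally uniform in $w$, so they apply as $w_j\to w$. Equation (\ref{junc}) gives $B^\dagger\psi_{\rm in}=(1+gV)\psi_J\ne0$. The envelope is thus nonzero, which proves (ii).

\section{Counting of the SFL states}

We prove Theorem~\ref{t2}. The zeros of $D_S$ lie in a fixed horizontal strip on $\mathcal G_L$. The expected mass of $dE\,\nu_E$ outside $\mathcal G_L$ is the integral of $\rho$ over a set of measure less than $\eta$, which tends to zero with $\eta$. By these facts and Eq.~(\ref{schur}), we may assume that $F$ is smooth, has compact support, and satisfies $0\le F\le1$. In cases (b) and (c) we may also assume that $F$ vanishes unless $\epsilon\le|y|\le K$.

\subsection{Contribution of typical energies}

Take a smooth $\varphi\ge0$ supported in $[-1,1]$ with integral 1. Put
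\[
\varphi_\ell(s)=\frac1\ell\int_0^\ell\varphi(s-x)\,dx,\qquad
n_L(E)=\sum_j\varphi_\ell(\Re w_j)F(E,\Im w_j).
\]
Then $\int n_L\,dE\le1$, and this integral equals the first term of Eq.~(\ref{law}) up to $o(1)$.

Let $n(E)$ be the same sum taken over the zeros of $D_S$. It is continuous in $(\tau,S)$ by Hurwitz's theorem. Theorem~\ref{t1}(i) therefore gives $n_L\ge n-o(1)$ uniformly on $\mathcal G_L$, with $n_L=n+o(1)$ if $F(E,0)=0$.

Translating $w$ by $x$ replaces $S$ by $e^{ix\tau}S$. By the Kronecker-Weyl theorem, as $\ell\to\infty$, the sum $n(E)$ tends to
\[
\int_{\mathbb T}\frac{d\theta}{2\pi}\iint\nabla^2_{x,y}[\varphi(x)F(E,y)]\,\ln|D_{\theta S}(x+iy)|\,dx\,dy=\int F(E,y)\,\nu_E(dy).
\]
For each $E$ the convergence is uniform over bounded $S^{\pm1}$, and $n$ is bounded on $\mathcal G_L$ independently of $\ell$. Let $\mathcal G_L^\omega$ be the section of $\mathcal G_L$ at $\omega$. Dominated convergence gives
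\begin{equation}\label{lower}
\int_{\mathcal G_L^\omega}n_L\,dE\ge\iint F\,\nu_E(dy)\,dE-\mathrm{err}.
\end{equation}
Here $\mathbb E|\mathrm{err}|\to0$ as $L\to\infty$, then $\ell\to\infty$, then $\eta\to0$. Equality holds up to such an error if $F(E,0)=0$.

\subsection{Contribution of the remaining energies}

{\it Case (a).} Both measures in Eq.~(\ref{law}) have total mass 1. Let $F_1\le 1$ be a cutoff equal to 1 on the support of $F$ and on the product of $I$ with the range of $\Im w$ over the zeros. Applying Eq.~(\ref{lower}) to $F$ and to $F_1-F$ gives matching lower and upper bounds, which proves Eq.~(\ref{law}). Applying it to $F_1$ shows that the integral of $n_L$ outside $\mathcal G_L$ is small.

For the other cases, let $\mathcal N(E)$ count the $w_j$ with $|\Re w_j|\le1$ and $\epsilon\le|\Im w_j|\le K$. It suffices to bound $\mathbb E\int_I\mathcal N^2dE$ uniformly in $L$. Indeed, $n_L$ is at most a constant times an average of translates of $\mathcal N$. Its expected integral outside $\mathcal G_L$ is then $O(\sqrt\eta)$, uniformly in $\ell$.

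{\it Case (b).} We include $\gamma$ in the probability space; Appendix B is uniform over bounded $V$. Let $\tilde g$ be the junction block for the Hermitian matrix $H_L^{\rm o}+V_0$. The nonreal $w_j$ are the zeros of $P(w)=\det[1+\gamma\tilde g(z)V_1]$. Map the upper half-plane to a disk with center $w=i$. Jensen's formula and Eq.~(\ref{har}) bound the number of counted zeros in that half-plane by
\[
C\big[1+\ln^+\|\tilde g(E+i/L)\|+\ln^-|P(i)|\big].
\]
The second term is bounded in $L^2(I)$ by Eq.~(\ref{kol}). For the third, write $P(i)=\prod_{k=1}^{2r}(1+\gamma\mu_k)$, and let $|\gamma|\le\gamma_0$. If $|\mu_k|\le1/(2\gamma_0)$, the $k$th factor has modulus at least $1/2$. Otherwise its modulus is at least $|\gamma+\mu_k^{-1}|/(2\gamma_0)$. Hence $\int(\ln^-|P(i)|)^2d\gamma$ is bounded independently of the $\mu_k$. The lower half-plane is treated in the same way. This use of a parameter follows the idea of Frostman's theorem \cite{Gar}.

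{\it Case (c).} Let $\Delta(z)$ be the trace of the transfer matrix of the $L$-periodic Hermitian chain with closing bond $t'=\sqrt{\delta^2-\gamma^2}$. As in the Hatano-Nelson model \cite{GK}, expanding the determinant gives the eigenvalue equation
\[
\Delta(z)=2\delta/t'=2\cosh\kappa_0,\qquad\kappa_0>0.
\]
In the upper half-plane write $\Delta=2\cos\Theta$, with $\Theta$ analytic and $\Im\Theta>0$. The Thouless formula gives $\Theta'=iL\int(z-x)^{-1}dN_{\rm per}(x)$, where $N_{\rm per}$ is the integrated density of states of the periodic chain. Thus $\Re\Theta'>0$, and $\Theta$ is injective.

The eigenvalues in this half-plane are therefore simple and map to distinct points of $2\pi\mathbb Z+i\kappa_0$. By the Schwarz-Pick lemma, their mutual hyperbolic distances are bounded below in terms of $\kappa_0$ alone. The spectrum is symmetric under conjugation, so $\mathcal N$ is uniformly bounded.

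This proves Eq.~(\ref{law}). An eigenvalue with no point of $\mathcal G_L^\omega$ within $(\ell+1)/L$ of its real part contributes only to the integral of $n_L$ outside $\mathcal G_L$. That integral is small in all three cases, which proves the last assertion of Theorem~\ref{t2}.

For Corollary~\ref{c1}, note that $\nu_E=0$ when $\rho=0$. If $\Im V$ is definite, Eq.~(\ref{Sid}) puts all singular values of $S$ on one side of 1, uniformly on $\mathcal G_L$. (In case (b), first discard a small neighborhood of $\gamma=0$.) The zeros of $D_S$ then stay a fixed distance from the real axis, and Eq.~(\ref{sum}) gives $p=\int\rho\,dE$.

\section{Solutions of the nearest-neighbor models}

The solution space has dimension 2, so $q=0$ or 2. Complex conjugation preserves the mean and reverses the current. For $q=2$ the channels are therefore $u,u^*$, with opposite velocities, and $\tau=\pi\rho$.

The two equations at the junction leave a two-dimensional space of waves, which is the graph of $S$. Put $\zeta=e^{iw\tau}$. The zeros of $D_S$ are then found by matching $c_+u+c_-u^*$ on sites $0,1$ to $\zeta c_+u+\zeta^{-1}c_-u^*$ on sites $L,L+1$.

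\subsection{Nonreciprocal hopping}

Let $a=(\delta+\gamma)/t$ and $b=(\delta-\gamma)/t$. The matching conditions are $\psi_{L+1}=a\psi_1$ and $\psi_0=b\psi_L$. Current conservation gives $\Im(u_0^*u_1)=\Im(u_L^*u_{L+1})$, so their determinant vanishes when
\[
\zeta W-\zeta^{-1}W^*=2i(a+b)\Im(u_0^*u_1),\qquad W=u_0^*u_L(m'-ab\,m^*).
\]
The roots $w$ are nonreal exactly when the right side of
\[
\cosh^2\kappa=\frac{(a+b)^2\Im m\,\Im m'}{|m'-ab\,m^*|^2}
\]
exceeds 1, and then $\Im w=\pm\kappa/\tau$. For $m'=m$ the right side is
\[
\frac{(a+b)^2\sin^2\phi}{(1-ab)^2+4ab\sin^2\phi}.
\]
Since $\sigma=|1-ab|/(a-b)$, Eqs.~(\ref{kappa}) and (\ref{frac}) follow.

For the SSH chain, $m=(t_1+t_2e^{\pm ik})/E$ with $E^2=t_1^2+t_2^2+2t_1t_2\cos k$. The states of each band are uniformly distributed over $k\in(0,\pi)$. With $\sigma'=t_1\sigma/t_2$, the condition $\sin\phi>\sigma$ requires $\sigma<1$ and reads
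\[
(\cos k+\sigma\sigma')^2<(1-\sigma^2)(1-\sigma'^2).
\]
It has solutions only if $\sigma'<1$ as well, and is then equivalent to
\[
\arcsin\sigma+\arcsin\sigma'<k<\pi-|\arcsin\sigma-\arcsin\sigma'| .
\]
This interval has length $2\arccos\max(\sigma,\sigma')$, which proves Eq.~(\ref{ssh}). Solving $\sigma'<1$ for $\gamma$ gives Eq.~(\ref{window}).

\subsection{Imaginary potential}

For $m'=m$, the pairs $(u_L,u_{L+1})$ and $(u_0,u_1)$ differ by a phase, which we absorb in $\zeta$. The impurity acts as a source $-i\gamma\psi_1$, so $J(U,\psi)$ jumps by $\gamma U_1^\dagger\psi_1$ across it. The matching condition is thus
\[
\mathrm{diag}(\zeta,\zeta^{-1})\,c=(1-\gamma v^{-1}U_1^\dagger U_1)\,c .
\]
The matrix on the right has determinant 1 and diagonal entries $1\mp\beta$, where $\beta=\gamma\tau|u_1|^2=\pi\gamma\Gamma_{11}$. Here $u_1\ne0$ because $u$ carries current. We obtain $(1+\beta)\zeta+(1-\beta)\zeta^{-1}=2$. Its roots are $\zeta=1$ and $\zeta=(1-\beta)/(1+\beta)$, which proves Eq.~(\ref{onsite}).

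\subsection{Thresholds of the AA model}

If $\sigma\ge1$, Eq.~(\ref{frac}) gives $p=0$. For $\sigma<1$ we use Theorem 1.2 of Ref.~\cite{AFK}. For an analytic one-frequency potential and almost every $E$, it states that the transfer matrices either have positive Lyapunov exponent or are analytically conjugate to rotations. Where $q=2$ all solutions have finite mean square, so the second alternative holds.

For Diophantine $\alpha$, a further conjugation, found by Fourier series, makes the rotation angle constant. The solutions are then spanned by $e^{ikn}h(\omega+n\alpha)$ and its complex conjugate, with $h$ analytic. Their matrices of means and currents are continuous in $\omega$. The two velocities are distinct, so $\phi(E,\omega)$ is continuous in $\omega$ as well.

The real part of $u$ changes sign at the average rate $\mathbb E\phi/\pi$ per site. By Sturm oscillation this rate is $1-N(E)$, where $N(E)=\int_{-\infty}^E\rho$ for $\lambda<t$. The energies with $\sin\pi N(E)>\sigma$ have positive $\rho$-measure. At almost every such energy, $\phi$ attains its mean value at some phase, so $\sin\phi>\sigma$ on an open set of phases. Equation (\ref{frac}) gives $\mathbb E\,p>0$, which completes the proof of Corollary~\ref{c2}.

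\end{document}
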